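\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amscd}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\up}[1]{(#1,1_{\widehat P})}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title{Local cohomology of section rings via long exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brun, Bruns and R\"omer that
decomposes the local cohomology of the ring of global sections of a
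sheaf on a finite poset. The ring has a resolution by direct sums of
stalks whose differential strictly lowers dimension. The long exact
local cohomology sequences of this resolution break into short ones,
and the decomposition follows. The argument applies to sheaves of
modules, and it exhibits the summands as the quotients of a filtration
by submodules.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is a formula for the local cohomology of
section rings on finite posets. Our aim is to prove it using nothing
about local cohomology beyond its long exact sequence. We first recall
where the formula comes from.

The face ring $K[\Sigma]$ of a rational pointed fan $\Sigma$ is glued
together from the monoid algebras of the cones of $\Sigma$. Fans of
coordinate cones give the Stanley-Reisner rings. Stanley \cite{St}
derived a sufficient condition for $K[\Sigma]$ to be Cohen-Macaulay
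from Yuzvinsky's work \cite{Yu} on sheaves of rings on posets. Brun,
Bruns and R\"omer \cite{BBR} then computed all local cohomology groups
in this setting, extending Hochster's formula for Stanley-Reisner rings.

To state their result, give a poset $P$ the topology whose open sets
are the order ideals, and write $\up{x}$ for $\{y\in P : y>x\}$.

\begin{thm}[{\cite[Theorem 1.1]{BBR}}]
\label{main}
Let $\Tc$ be a sheaf of algebras over a field $K$ on a finite poset
$P$, and let $I$ be an ideal of $R=H^0(P,\Tc)$. Write $d_x$ for the
Krull dimension of the stalk $\Tc_x$. Suppose that:
\begin{enumerate}
\item $R$ is Noetherian, and $H^p(P,\Tc)=0$ for $p>0$,
\item $H^i_I(\Tc_x)=0$ whenever $i\ne d_x$,
\item $d_x<d_y$ whenever $x<y$.
\end{enumerate}
Then for every $i$ we have, as $K$-vector spaces,
$$
H^i_I(R)\cong\bigoplus_{x\in P}
\widetilde H^{i-d_x-1}(\up{x};K)\otimes_K H^{d_x}_I(\Tc_x).
$$
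If $\Tc$ and $I$ are $\Z^n$-graded, the isomorphism can be chosen to
preserve degrees.
\end{thm}

Our proof has two steps. By linear algebra we find an exact sequence
$$
0\to R\to M^0\to M^1\to\cdots,\qquad
M^p=\bigoplus_{x\in P}\widetilde H^{p-1}(\up{x};K)\otimes_K\Tc_x,
$$
whose differential strictly lowers $d_x$. An induction on one
commutative square then shows that the long exact local cohomology
sequences of this resolution break into short exact sequences. Hence
$H^i_I(R)\cong\bigoplus_p H^{i-p}_I(M^p)$, which is the formula.

The proof in \cite[Section 8]{BBR} expresses $H^i_I(R)$ as a colimit of
Ext groups in a functor category. It joins the diagram of complexes
that compute the $H^*_I(\Tc_x)$ to its cohomology by a zig-zag of
quasi-isomorphisms, splits the outcome by Hom-tensor interchange
isomorphisms, and evaluates the Ext groups of skyscraper complexes. We
need none of these steps, and we use no double complex, spectral
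sequence or derived category.

The closest later work is that of \`Alvarez Montaner, Boix and Zarzuela
\cite{ABZ}. They obtain filtrations and decompositions of the same
shape, for more general functors, from a spectral sequence. Its
degeneration is ensured by assuming that homomorphisms between the
cohomology modules of different stalks vanish (see also
\cite[Section 2.1]{ST}); we make no such assumption. Ichim and R\"omer
\cite{IR} treat toric face rings, and Sancho de Salas and Torres Sancho
\cite{ST} treat squarefree modules. Baggio \cite{Bag} gives a short
sheaf-theoretic proof of Reisner's criterion.

The ingredients of our first step are classical. The cochain complex of
a poset with coefficients in a sheaf goes back to Roos \cite{Ro} and
N\"obeling \cite{No}, and the appearance of the intervals $\up{x}$ in
sheaf cohomology to Baclawski \cite{Bac}. Cancelling exact summands is
the usual way to make a resolution minimal; for the related minimal
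resolutions over posets see \cite{Ci, BD}. The insight that condition
(iii) forces a splitting belongs to \cite{BBR}. What we add is
Lemma \ref{key}, which exploits this condition at the level of modules.

Section \ref{prereq} fixes notation. In Section \ref{results} we state
a version of Theorem \ref{main} for modules, and in Section \ref{appl}
we apply it to fans. The two steps of the proof occupy Sections
\ref{homalg} and \ref{loccoh}.

\section{Prerequisites}
\label{prereq}
Throughout, $K$ is a field, $R$ is a Noetherian commutative
$K$-algebra, $I\subseteq R$ is an ideal and $P$ is a finite poset. The
reduced cohomology $\widetilde H^*(Q;K)$ of a poset $Q$ is that of its
order complex, the simplicial complex of chains in $Q$. In particular
$\widetilde H^{-1}(\emptyset;K)=K$.

As in \cite{BBR}, an {\em $RP$-module} $T$ is a contravariant functor
from $P$ to $R$-modules. Thus it consists of modules $T_x$ and
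compatible maps $T_{xy}\colon T_y\to T_x$ for $x\le y$. We write $R$
also for the constant functor, so that $\lim T=\Hom_{RP}(R,T)$. Since
$\{w: w\le x\}$ is the smallest open neighborhood of $x$, an
$RP$-module is the same thing as a sheaf $\Tc$ of $R$-modules on $P$,
with stalks $T_x$ and sections $\Tc(U)=\lim T|_U$. Passing to the
derived functors of $\lim$ gives $H^p(P,\Tc)=\Ext^p_{RP}(R,T)$.

We use that the functors $H^i_I$, taken to be zero for $i<0$, are
additive and have natural long exact sequences. By the {\em graded
case} we mean that $R$, $I$ and all $T_x$ are $\Z^n$-graded, and that
$K$ and the maps $T_{xy}$ have degree zero. Local cohomology of graded
modules is then graded, and its long exact sequences preserve degrees
(see \cite[Chapter 13]{BS}).

\section{Decomposition Results}
\label{results}
The proof uses neither the multiplication in the stalks nor the fact
that $d_x$ is a dimension. We therefore prove the following statement.

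\begin{thm}
\label{general}
Let $T$ be an $RP$-module and let $d_x$, $x\in P$, be integers such
that:
\begin{enumerate}
\item $\Ext^p_{RP}(R,T)=0$ for $p>0$,
\item $H^i_I(T_x)=0$ whenever $i\ne d_x$,
\item $d_x<d_y$ whenever $x<y$.
\end{enumerate}
Then $H^i_I(\lim T)$ has a finite filtration
$H^i_I(\lim T)=G^0\supseteq G^1\supseteq\cdots\supseteq 0$ by
$R$-submodules with
$$
G^p/G^{p+1}\cong\bigoplus_{x\in P,\ d_x=i-p}
\widetilde H^{p-1}(\up{x};K)\otimes_K H^{d_x}_I(T_x).
$$
Consequently, as $K$-vector spaces,
$$
H^i_I(\lim T)\cong\bigoplus_{x\in P}
\widetilde H^{i-d_x-1}(\up{x};K)\otimes_K H^{d_x}_I(T_x).
$$
In the graded case the $G^p$ are graded and the isomorphisms preserve
degrees.
\end{thm}

Taking the $T_x$ to be $R$-algebras and $d_x=\dim T_x$ gives
\cite[Theorem 4.1]{BBR}, the most general form of the decomposition in
that paper. Taking moreover $R=H^0(P,\Tc)$ gives Theorem \ref{main}.
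Stalks of dimension $\pm\infty$ cause no trouble: by (ii) they have no
local cohomology, and we may replace $\pm\infty$ by $\pm N$ for a large
integer $N$.

\section{Applications}
\label{appl}
Let $\Sigma$ be a rational pointed fan in $\R^n$. The ring $K[\Sigma]$
has a $K$-basis of monomials $t^a$, one for each lattice point $a$
lying in some cone of $\Sigma$. The product $t^at^b$ is $t^{a+b}$ if
some cone contains both $a$ and $b$, and it is zero otherwise. Let
$\mm$ be the ideal spanned by the $t^a$ with $a\neq0$.

\begin{cor}[{\cite[Theorem 1.3]{BBR}}]
Let $P$ be the poset of cones of $\Sigma$. As $\Z^n$-graded vector
spaces,
$$
H^i_\mm(K[\Sigma])\cong\bigoplus_{\sigma\in P}
\widetilde H^{i-\dim\sigma-1}(\up{\sigma};K)\otimes_K
H^{\dim\sigma}_\mm(K[\sigma\cap\Z^n]).
$$
\end{cor}
\begin{proof}
Put $R=K[\Sigma]$ and $d_\sigma=\dim\sigma$, and let
$T_\sigma=K[\sigma\cap\Z^n]$, with the face projections as structure
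maps. Condition (iii) of Theorem \ref{general} is clear. Condition (ii)
holds because the quotient $T_\sigma$ of $R$ is a Cohen-Macaulay domain
of dimension $d_\sigma$ \cite[Theorems 6.3.5 and 3.5.7]{BH}. In degree
$a$, the complex of Lemma \ref{standard} below is the cochain complex
of the poset $\{\sigma: a\in\sigma\}$, which is empty or has a least
element. This gives (i), and also $\lim T=R$.
\end{proof}

For the fan of coordinate cones of a simplicial complex, the posets
$\up{\sigma}$ consist of the nonempty faces of the links, and the
corollary is Hochster's formula.

\begin{ex}
For $R=K[s,t]/(st)$ our resolution is
$0\to R\to K[s]\oplus K[t]\to K\to0$, and the filtration is given by
$$
0\to K\to H^1_\mm(R)\to H^1_\mm(K[s])\oplus H^1_\mm(K[t])\to0.
$$
Since $R$ is Gorenstein, the middle term has a one-dimensional socle.
So the filtration in Theorem \ref{general} need not split over $R$.
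\end{ex}

\section{Homological algebra}
\label{homalg}
Let $T$ be an $RP$-module. We start from the standard complex
$$
C^p=\bigoplus_{x_0<\dots<x_p}T_{x_0},\qquad \delta=\rho+\partial,
$$
where for $c\in C^p$
\begin{align*}
(\rho c)(x_0,\dots,x_{p+1})&=T_{x_0x_1}\,c(x_1,\dots,x_{p+1}),\\
(\partial c)(x_0,\dots,x_{p+1})&=
\sum_{j=1}^{p+1}(-1)^j c(x_0,\dots,\widehat{x_j},\dots,x_{p+1}).
\end{align*}
The next lemma is classical \cite{Ro, No}; we recall its proof.

\begin{lem}
\label{standard}
$H^p(C,\delta)\cong\Ext^p_{RP}(R,T)$ for all $p$.
\end{lem}
\begin{proof}
Let $R_{\le x}$ be the sub-$RP$-module of $R$ with stalk $R$ at the
points $w\le x$ and stalk $0$ elsewhere. It is projective because
$\Hom_{RP}(R_{\le x},T)=T_x$. Put
$F_p=\bigoplus_{x_0<\dots<x_p}R_{\le x_0}$, with the simplicial
boundary map. The stalk of $F$ at $w$ is the chain complex of
$\{x: x\ge w\}$, whose order complex is a cone. So $F$ is a projective
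resolution of $R$, and $\Hom_{RP}(F,T)=C$.
\end{proof}

Now fix integers $d_x$ with $d_x<d_y$ for $x<y$. For any direct sum $E$
indexed by $P$, write $E_{\le k}$ and $E_{<k}$ for the sum of the terms
with $d_x\le k$ and with $d_x<k$, respectively.

\begin{prop}
\label{resolution}
There is a complex of $R$-modules $(M,\delta)$ with terms
$$
M^p=\bigoplus_{x\in P}\widetilde H^{p-1}(\up{x};K)\otimes_K T_x
$$
such that $H^p(M)\cong\Ext^p_{RP}(R,T)$ and
$\delta(M^p_{\le k})\subseteq M^{p+1}_{<k}$ for all $p$ and $k$.
\end{prop}
\begin{proof}
Sort the chains by their least element $x$. This gives
$C=\bigoplus_{x}L_x\otimes_K T_x$, where $L_x^p$ is the space of
reduced $(p-1)$-cochains of $\up{x}$ with values in $K$. The map
$\partial$ acts on each $L_x$ as the simplicial coboundary, up to sign.
The map $\rho$ makes the least element of a chain smaller, so
$\rho(C_{\le k})\subseteq C_{<k}$.

As $K$ is a field, we can choose decompositions
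$L_x^p=V_x^p\oplus W_x^p\oplus\partial W_x^{p-1}$ with $\partial$ zero
on $V_x$ and injective on $W_x$. Then
$V_x^p\cong\widetilde H^{p-1}(\up{x};K)$. Put
$V=\bigoplus_x V_x\otimes_K T_x$ and $W=\bigoplus_x W_x\otimes_K T_x$,
so that $C=V\oplus W\oplus\partial W$. Define an $R$-linear map
$\varphi\colon C\to C$ by
$$
\varphi(v+w+\partial w')=v+w+\delta w'
\qquad(v\in V,\ w,w'\in W).
$$
The difference $\varphi-\id$ sends this element to $\rho w'$. Hence it
maps $C_{\le k}$ into $C_{<k}$, and so it is nilpotent. Thus $\varphi$
is an automorphism of $C$ and of each $C_{<k}$. It follows that $\delta$
is injective on $W$ and that
$$
C=V\oplus W\oplus\delta W,\qquad
C_{<k}\subseteq V_{<k}\oplus W\oplus\delta W.
$$
The subcomplex $W\oplus\delta W$ is exact. Therefore
$M=C/(W\oplus\delta W)$ has the same cohomology as $C$, and its terms
are those of $V$. Finally, for $v\in V_{\le k}$ we have
$\delta v=\rho v\in C_{<k}$, and the class of this element lies in
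$M_{<k}$.
\end{proof}

\section{Local Cohomology}
\label{loccoh}
Assume the hypotheses of Theorem \ref{general}. Let $M$ be the complex
of Proposition \ref{resolution}, and put
$$
Z^p=\Ker(\delta\colon M^p\to M^{p+1}),\qquad
Z^p_{<i}=Z^p\cap M^p_{<i}.
$$
Then $Z^0=\lim T$, and $Z^p=0$ for large $p$. By (i), the sequences
\begin{equation}
\label{ses}
0\to Z^p\to M^p\xrightarrow{\ \delta\ }Z^{p+1}\to0
\end{equation}
are exact for $p\ge0$. By (ii) and additivity, $H^i_I(M^p_{<i})=0$ and
\begin{equation}
\label{terms}
H^i_I(M^p_{\le i})=H^i_I(M^p)=\bigoplus_{x\in P,\ d_x=i}
\widetilde H^{p-1}(\up{x};K)\otimes_K H^{d_x}_I(T_x).
\end{equation}

\begin{lem}
\label{key}
The map $H^i_I(Z^p_{<i})\to H^i_I(Z^p)$ induced by the inclusion is
zero for all $p\ge0$ and all $i$.
\end{lem}
\begin{proof}
We use descending induction on $p$, the claim being trivial for large
$p$. The exact sequence
$0\to Z^p_{<i}\to M^p_{<i}\to\delta(M^p_{<i})\to0$ is contained in
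\eqref{ses}, so the connecting maps form a commutative square
$$
\begin{CD}
H^{i-1}_I(\delta(M^p_{<i})) @>>> H^i_I(Z^p_{<i})\\
@VVV @VVV\\
H^{i-1}_I(Z^{p+1}) @>>> H^i_I(Z^p).
\end{CD}
$$
The top map is surjective because $H^i_I(M^p_{<i})=0$. The left map is
zero by induction, because
$\delta(M^p_{<i})\subseteq Z^{p+1}_{<i-1}$. Hence the right map is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $\delta(M^p_{\le i})\subseteq Z^{p+1}_{<i}$, it follows from
\eqref{terms} and Lemma \ref{key} that $H^i_I(M^p)\to H^i_I(Z^{p+1})$
is zero for all $i$. So the long exact sequence of \eqref{ses} breaks
into short exact sequences
$$
0\to H^{i-1}_I(Z^{p+1})\to H^i_I(Z^p)\to H^i_I(M^p)\to0.
$$
The modules $G^p=H^{i-p}_I(Z^p)$ therefore form a finite descending
filtration of $G^0=H^i_I(\lim T)$, with quotients
$G^p/G^{p+1}\cong H^{i-p}_I(M^p)$. These are given by \eqref{terms}.
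Over $K$ the filtration splits, and $x$ contributes to the quotient
with $p=i-d_x$. This proves both formulas.

In the graded case, place the spaces $L_x$ in degree zero. All modules
above are then graded and all maps preserve degrees, so we can split
the filtration in each degree separately.
\end{proof}

\begin{rem}
Suppose that each $T_x$ is a finitely generated $R$-module of dimension
$d_x$, as for face rings. Then $\dim Z^p_{<i}<i$, and Lemma \ref{key}
is immediate from Grothendieck's vanishing theorem. The induction is
what allows arbitrary stalks. It also shows that Theorem \ref{general}
remains true if $H^*_I$ is replaced by any $R$-linear cohomological
$\delta$-functor on $R$-modules, such as $\Ext^*_R(N,-)$ for a fixed
module $N$.
\end{rem}

\end{document}
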